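\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\sla}{\mathfrak{sl}_2}
\newcommand{\rr}{\mathrm{r}}
\newcommand{\rt}{\mathrm{t}}
\newcommand{\rl}{\mathrm{l}}
\newcommand{\rb}{\mathrm{b}}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}
\newcommand{\ind}[1]{\mathbf{1}(#1)}
\newcommand{\mat}[4]{\begin{bmatrix} #1 & #2 \\ #3 & #4 \end{bmatrix}}

\title[A short proof of the holonomy Yang-Baxter equation]
{A short proof of the holonomy Yang-Baxter equation for $\U_\xi(\sla)$}
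\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short, self-contained proof that the holonomy $R$-matrices of
  McPhail-Snyder and Reshetikhin satisfy the Yang-Baxter equation with no scalar
  anomaly. The scalar is found from the logarithmic derivative of a determinant
  and the image of one basis vector. The proof uses no five-term relation,
  Chern-Simons invariant, or Fourier transform of the quantum dilogarithm.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

At a root of unity $\xi$ the generic simple modules of the quantum group
$\U_\xi(\sla)$ are cyclic \cite{DK}, and braiding two of them changes their
central characters. The linear maps realizing this braiding are the holonomy
$R$-matrices of \cite{Res,KR04}, which lead to invariants of tangles with flat
connections \cite{KR05}. Representation theory determines them only up to
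scalars, so it gives the Yang-Baxter equation only up to a scalar $\Upsilon$.
For this reason the link invariants of \cite{BGPR} are defined up to a root of
unity.

Braidings built from four quantum dilogarithms appear in \cite{HI,Kor}.
McPhail-Snyder and Reshetikhin \cite{MR} found a normalization of this form for
which $\Upsilon = 1$. Their proof has four parts. Transformation rules for the
$R$-matrix remove the dependence on certain logarithms. The determinant of the
$R$-matrix is expressed in classical dilogarithms, by a Fourier transform and
identities from \cite{KMS,GK}. These dilogarithms cancel by the invariance of a
Chern-Simons invariant of tangles, which is established in the companion paper
\cite{M25}. Finally, at one point the $R$-matrix is identified with Kashaev's
\cite{Kas}, whose braid relation is quoted. The recent proof of an exact pentagon
relation in \cite{M26} likewise goes through the classical five-term relation.

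In this paper we prove the same theorem (Theorem~\ref{thm:YB}), for all admissible
colors including the degenerate ones, without any of these four parts. We keep
from \cite{MR} the plan of controlling $\Upsilon$ by a determinant and evaluating
it at one point. Two observations make the plan short. First, the logarithmic
derivative of the determinant contains no special functions: it comes from a
Vandermonde determinant and one residue, and its sum over a diagram telescopes.
Second, a degenerate braiding sends certain basis vectors to multiples of basis
vectors, whatever logarithms are chosen, and this evaluates $\Upsilon$. We also
reprove the other properties of the $R$-matrix that the theorem involves: the
factorization, the intertwining relations, and regularity at degenerate
crossings. The only result we quote is the functional equation of Faddeev's
quantum dilogarithm.

Several ideas are borrowed. Taking determinants to find the scalar in a
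Yang-Baxter relation is familiar from the chiral Potts model (see the account of
the argument of Matveev and Smirnov in \cite{Bax}), and circulant determinants
like ours were evaluated by Baxter (see \cite[Section 9.3]{AP}). Differentiating
and then degenerating is the usual way to prove classical dilogarithm identities
\cite{FS,Nak}. Describing the braiding as a refactorization of triangular matrices
is standard \cite{KR05,BS}. The recurrences in the proof of
Theorem~\ref{thm:intertwine} and the count of zeros in the proof of
Lemma~\ref{lem:pinched}(a) are those of \cite{MR}.

Section~\ref{sec:weyl} fixes conventions on modules and colorings. In
Section~\ref{sec:R} we define the $R$-matrix and prove the Yang-Baxter equation,
using two computations that are carried out in Section~\ref{sec:comp}.
Appendix~\ref{sec:dilog}, which does not depend on the rest of the paper, contains
what we need about quantum dilogarithms.

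\section{The Weyl algebra at a root of unity}
\label{sec:weyl}

\subsection{Modules}

Fix an integer $N \ge 2$, write $\omega^s = e^{2\pi i s/N}$ for $s \in \CC$, and
put $\xi = \omega^{1/2}$. The Weyl algebra $\W$ has invertible generators
$x, y, z$, with $z$ central and $xy = \omega yx$. Set
\[
  e = y(z - x), \qquad f = y^{-1}(z^{-1} - x), \qquad
  U = \mat{1}{e}{0}{x}, \qquad L = \mat{x}{0}{f}{1}.
\]
Subscripts denote tensor factors, as in $x_1 = x \otimes 1$. A $\W$-module is a
$\U_\xi(\sla)$-module via $K \mapsto x$, $E \mapsto \xi e$, $FK \mapsto -f$. The
coproduct sends $K$ to $K \otimes K$ and sends $X = E, FK$ to
$X \otimes K + 1 \otimes X$. Up to constants the coproducts of the generators are
therefore the entries of the matrix products $U_1 U_2$ and $L_1 L_2$.

For $\alpha, \beta, \mu \in \CC$ let $V(\alpha,\beta,\mu)$ be the simple
$\W$-module with basis $v_n$, $n \in \ZZ/N\ZZ$, and action
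\[
  x v_n = \omega^{\alpha} v_{n-1}, \qquad
  y v_n = \omega^{\beta + n} v_n, \qquad
  z v_n = \omega^{\mu} v_n .
\]
(This basis is written $\widehat v_n$ in \cite{MR}.) The \emph{color} of the
module is the triple
$\chi = (a,b,m) = (e^{2\pi i\alpha}, e^{2\pi i\beta}, e^{2\pi i\mu})$ of scalars
by which $x^N, y^N, z^N$ act.

\subsection{The braiding on colors}

A positive crossing has incoming segments $1, 2$, which continue as outgoing
segments $1', 2'$. We order the segments as $(1,2)$ above the crossing and as
$(2',1')$ below it. Given colors $\chi_1, \chi_2$ put
\[
  w_\rt = \frac{b_2}{m_1 b_1}, \qquad
  A = 1 - \frac{1}{w_\rt}\Bigl(1 - \frac{a_1}{m_1}\Bigr)
          \Bigl(1 - \frac{1}{m_2 a_2}\Bigr),
\]
and define $\chi_{1'}, \chi_{2'}$ by $m_{i'} = m_i$ and
\[
  a_{1'} = \frac{a_1}{A}, \quad
  a_{2'} = a_2 A, \quad
  b_{1'} = \frac{m_2 b_2}{m_1}\bigl(1 - m_2 a_2 (1 - w_\rt)\bigr)^{-1}, \quad
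  b_{2'} = b_1 \Bigl(1 - \frac{m_1}{a_1}(1 - w_\rt)\Bigr).
\]
The pair $(\chi_1,\chi_2)$ is \emph{admissible} if these numbers are finite and
nonzero. The \emph{shapes} of the crossing are $w_\rt$ and
\[
  w_\rr = \frac{b_{2'}}{b_1}, \qquad
  w_\rl = \frac{m_2 b_2}{m_1 b_{1'}}, \qquad
  w_\rb = \frac{m_2 b_{2'}}{b_{1'}} = \frac{w_\rr w_\rl}{w_\rt}.
\]
They satisfy
\begin{equation}
  \label{eq:shapes}
  1 - w_\rr = \frac{m_1}{a_1}(1 - w_\rt), \qquad
  1 - w_\rl = m_2 a_2 (1 - w_\rt), \qquad
  1 - w_\rb = m_2 a_{2'} (1 - w_\rr) = \frac{m_1}{a_{1'}}(1 - w_\rl).
\end{equation}
The first two equations restate the formulas for $b_{2'}$ and $b_{1'}$, and
substituting them in $w_\rb = w_\rr w_\rl / w_\rt$ gives the others. If one shape
is $1$ then so are all four, and the crossing is called \emph{pinched}. Away from
this case \eqref{eq:shapes} recovers $w_\rr, w_\rl$, then $b_1, b_2$, then
$a_1, a_2$ from the outgoing colors. Hence the map
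$(\chi_1,\chi_2) \mapsto (\chi_{2'},\chi_{1'})$ is birational.

\subsection{Log-colorings}

A \emph{log-coloring} of an admissible crossing assigns to each segment a module
$V_i = V(\alpha_i,\beta_i,\mu_i)$ of color $\chi_i$, subject to
\[
  \mu_{1'} = \mu_1, \qquad \mu_{2'} = \mu_2, \qquad
  \alpha_1 + \alpha_2 = \alpha_{1'} + \alpha_{2'}.
\]
(In \cite{MR} the last condition is imposed by writing the $\alpha_i$ as
differences of region parameters $\gamma_j$. Only these differences matter.) The
log-colorings form a covering space of the set of admissible pairs, hence a
complex manifold, in which the pinched ones form a smooth hypersurface.
Abbreviate
\begin{equation}
  \label{eq:p}
  \begin{aligned}
    p_1 &= \beta_1, & p_2 &= \beta_2 - \mu_1, &
    p_{1'} &= \beta_{1'} - \mu_2, & p_{2'} &= \beta_{2'}, \\
    \nu_1 &= \alpha_1 - \mu_1, & \nu_2 &= \alpha_2 + \mu_2, &
    \nu_{1'} &= \alpha_{1'} - \mu_1, & \nu_{2'} &= \alpha_{2'} + \mu_2 .
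  \end{aligned}
\end{equation}
Then $w_j = e^{2\pi i \zeta^0_j}$, where
\[
  \zeta^0_\rr = p_{2'} - p_1, \qquad \zeta^0_\rt = p_2 - p_1, \qquad
  \zeta^0_\rl = p_2 - p_{1'}, \qquad \zeta^0_\rb = p_{2'} - p_{1'} .
\]
If the crossing is not pinched, choose $\zeta^1_\rr$ with
$e^{2\pi i\zeta^1_\rr} = (1 - w_\rr)^{-1}$ and put
\[
  \zeta^1_\rt = \zeta^1_\rr - \nu_1, \qquad
  \zeta^1_\rb = \zeta^1_\rr - \nu_{2'}, \qquad
  \zeta^1_\rl = \zeta^1_\rt - \nu_2 = \zeta^1_\rb - \nu_{1'} .
\]
By \eqref{eq:shapes} we have $e^{2\pi i\zeta^1_j} = (1 - w_j)^{-1}$ for all $j$.
These are the parameters of \cite[Section 4.2]{MR}.

For quadruples indexed by the segments write
$\pair{g}{h} = g_1 h_1 + g_2 h_2 - g_{1'} h_{1'} - g_{2'} h_{2'}$. Comparing
coefficients of the $g_i$ shows that
\begin{equation}
  \label{eq:bilinear}
  \begin{aligned}
    \zeta^1_\rt (g_2 - g_1) + \zeta^1_\rb (g_{2'} - g_{1'})
    &- \zeta^1_\rr (g_{2'} - g_1) - \zeta^1_\rl (g_2 - g_{1'}) \\
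    &= \pair{g}{\nu}
     = \pair{g}{\alpha} + \mu_1 (g_{1'} - g_1) + \mu_2 (g_2 - g_{2'})
  \end{aligned}
\end{equation}
for every $g$. We attach four more quantities to every log-colored crossing,
pinched or not:
\begin{gather*}
  \lambda_1 = p_{1'} - p_1, \qquad \lambda_2 = p_2 - p_{2'}, \qquad
  \rho = \nu_1 - \nu_{2'} = \nu_{1'} - \nu_2, \\
  \Theta = \pair{p}{\nu} = \pair{p}{\alpha} + \mu_1\lambda_1 + \mu_2\lambda_2 .
\end{gather*}
At a crossing that is not pinched, $\rho = \zeta^1_\rb - \zeta^1_\rt$.

\section{The \texorpdfstring{$R$}{R}-matrix}
\label{sec:R}

\subsection{Definition and factorization}

Let $\varphi$ and $\Lambda$ be the quantum dilogarithms of
Appendix~\ref{sec:dilog}. Write $\Lambda_j(n) = \Lambda(\zeta^0_j,\zeta^1_j | n)$,
which has period $N$ in $n$, and $\sigma_j = \zeta^0_j + \zeta^1_j$.

\begin{definition}[\cite{MR}]
  The \emph{$R$-matrix} of a log-colored crossing that is not pinched is the map
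  $R \colon V_1 \otimes V_2 \to V_{1'} \otimes V_{2'}$ sending
  $v_{n_1} \otimes v_{n_2}$ to
  $\sum R_{n_1 n_2}^{n_{1'} n_{2'}}\, v_{n_{1'}} \otimes v_{n_{2'}}$, where
  \begin{equation}
    \label{eq:R}
    R_{n_1 n_2}^{n_{1'} n_{2'}}
    = \frac{\omega^{-(N-1)\sigma_\rt + n_2 - n_1}}{N}\,
      \frac{\Lambda_\rr(n_{2'} - n_1)\, \Lambda_\rl(n_2 - n_{1'})}
           {\Lambda_\rt(n_2 - n_1 - 1)\, \Lambda_\rb(n_{2'} - n_{1'})} .
  \end{equation}
  At a pinched crossing $R$ is the limit of \eqref{eq:R}, which exists and is
  invertible by Lemma~\ref{lem:pinched}. The \emph{braiding} is $\tau R$, where
  $\tau$ exchanges the tensor factors.
\end{definition}

Inserting the definition of $\Lambda$ and using \eqref{eq:bilinear} with $g = p$
and $g = n$ gives
\begin{equation}
  \label{eq:Rphi}
  R_{n_1 n_2}^{n_{1'} n_{2'}}
  = \frac{w_\rt^{-1} - 1}{N}\,
    \omega^{\zeta^0_\rt + n_2 - n_1 + \Theta/2 + \pair{n}{\nu}}\,
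    \frac{\varphi(\zeta^0_\rr + n_{2'} - n_1)\,
          \varphi(\zeta^0_\rl + n_2 - n_{1'})}
         {\varphi(\zeta^0_\rt + n_2 - n_1 - 1)\,
          \varphi(\zeta^0_\rb + n_{2'} - n_{1'})} .
\end{equation}
In particular $R$ does not depend on the choice of $\zeta^1_\rr$.

\begin{theorem}
  \label{thm:factor}
  At a crossing that is not pinched,
  $\tau R = N^{-1} \Z_\rb (\Z_\rr \otimes \Z_\rl) \Z_\rt$, where
  \begin{align*}
    \Z_\rt(v_n \otimes v_k)
      &= \frac{\omega^{-(N-1)\sigma_\rt + k - n}}{\Lambda_\rt(k - n - 1)}\,
         v_n \otimes v_k, &
    \Z_\rr v_n &= \sum_k \Lambda_\rr(k - n)\, v_k, \\
    \Z_\rb(v_n \otimes v_k) &= \frac{1}{\Lambda_\rb(n - k)}\, v_n \otimes v_k, &
    \Z_\rl v_n &= \sum_k \Lambda_\rl(n - k)\, v_k .
  \end{align*}
  Each factor is invertible, and the coefficient of $v_{n_1} \otimes v_{n_2}$ in
  $(\tau R)^{-1}(v_{n_{2'}} \otimes v_{n_{1'}})$ is
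  \begin{equation}
    \label{eq:Rinv}
    \frac{\omega^{(N-1)(\sigma_\rt - \sigma_\rr - \sigma_\rl) + n_{2'} - n_{1'}}}{N}\,
    \frac{\Lambda_\rt(n_2 - n_1 - 1)\, \Lambda_\rb(n_{2'} - n_{1'})}
         {\Lambda_\rr(n_{2'} - n_1 - 1)\, \Lambda_\rl(n_2 - n_{1'} - 1)} .
  \end{equation}
\end{theorem}

\begin{proof}
  The factorization is read off from \eqref{eq:R}. The factors $\Z_\rt, \Z_\rb$
  are diagonal. The factor $\Z_\rr$ and the transpose of $\Z_\rl$ are circulants
  of the kind inverted in Lemma~\ref{lem:circulant}. Multiplying the four inverses
  gives \eqref{eq:Rinv}.
\end{proof}

After the relabeling $1 \leftrightarrow 2'$, $2 \leftrightarrow 1'$,
$\rt \leftrightarrow \rb$, formula \eqref{eq:Rinv} is the matrix that \cite{MR}
assigns to a negative crossing. Thus negative braidings are inverse to positive
ones and have four factors as well. From now on all crossings are positive.

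\subsection{The intertwining relations}

For $u \in \W^{\otimes 2}$ let $\bar u = R u R^{-1}$, an operator on
$V_{1'} \otimes V_{2'}$. A bar on a matrix is applied entrywise. We treat
$z_i = \omega^{\mu_i}$ as scalars.

\begin{theorem}
  \label{thm:intertwine}
  At every log-colored crossing
  \begin{equation}
    \label{eq:RW}
    \begin{aligned}
      \bar x_1 &= x_1 + e_1 f_2, &
      \bar y_1^{-1} &= y_2^{-1} + (y_1^{-1} - z_2^{-1} y_2^{-1}) x_2^{-1}, \\
      \bar x_1 \bar x_2 &= x_1 x_2, &
      \bar y_2 &= z_1 z_2^{-1} y_1 + (y_2 - z_2^{-1} y_1) x_1,
    \end{aligned}
  \end{equation}
  and these relations determine $R$ up to a scalar. Furthermore
  \begin{equation}
    \label{eq:UL}
    \bar U_1 \bar U_2 = U_2 U_1, \qquad
    \bar U_1 \bar L_2 = L_2 U_1, \qquad
    \bar L_1 \bar L_2 = L_2 L_1 .
  \end{equation}
\end{theorem}

The relations \eqref{eq:RW} say that $R$ implements the automorphism
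$\mathcal{R}^{\W}$ of \cite[Section 2.3]{MR}, that is, $R$ is a holonomy
$R$-matrix. The first and last relations in \eqref{eq:UL} say that $\tau R$ is
$\U_\xi(\sla)$-linear.

\begin{proof}
  Uniqueness is Schur's lemma. By continuity it suffices to prove the relations at
  a crossing that is not pinched. The coefficient \eqref{eq:R} depends only on
  differences of indices and $\alpha_1 + \alpha_2 = \alpha_{1'} + \alpha_{2'}$, so
  $\bar x_1 \bar x_2 = x_1 x_2$.

  Multiplying $R$ by $y_i$ on the right multiplies \eqref{eq:R} by
  $Y_i = \omega^{\beta_i + n_i}$, and doing so on the left multiplies it by
  $Y_{i'} = \omega^{\beta_{i'} + n_{i'}}$. Put
  \[
    T_\rr = \frac{Y_{2'}}{Y_1}, \qquad T_\rt = \frac{Y_2}{z_1 Y_1}, \qquad
    T_\rl = \frac{z_2 Y_2}{z_1 Y_{1'}}, \qquad T_\rb = \frac{z_2 Y_{2'}}{Y_{1'}} .
  \]
  By the recurrence \eqref{eq:Lrec}, the coefficients of $R x_1^{-1}$, $R x_2$,
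  $x_1 R$ and $x_2^{-1} R$ are those of $R$ multiplied respectively by
  \[
    \frac{1 - T_\rr}{z_1(\omega - T_\rt)}, \qquad
    \frac{1 - T_\rl}{z_2(\omega - T_\rt)}, \qquad
    \frac{z_1(1 - T_\rl)}{1 - T_\rb}, \qquad
    \frac{z_2(1 - T_\rr)}{1 - T_\rb} .
  \]
  Clearing denominators gives
  \begin{align*}
    R x_1^{-1}(y_2 - \omega z_1 y_1) &= y_2 R - R y_1, &
    R x_2 (y_1^{-1} - \omega z_1 y_2^{-1}) &= y_1^{-1} R - z_1 z_2^{-1} R y_2^{-1}, \\
    (y_2 - z_2^{-1} y_1) x_1 R &= R y_2 - z_1 z_2^{-1} y_1 R, &
    (y_1^{-1} - z_2^{-1} y_2^{-1}) x_2^{-1} R &= R y_1^{-1} - y_2^{-1} R .
  \end{align*}
  The second row is the formulas for $\bar y_2$ and $\bar y_1^{-1}$ in
  \eqref{eq:RW}. Using $xy = \omega yx$, the four equations become
  \begin{align}
    \label{eq:in}
    \bar y_2 &= \bar e_1 + y_2 \bar x_1, &
    y_1^{-1} &= \bar y_1^{-1} \bar x_2 + z_1 \bar f_2, \\
    \label{eq:out}
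    z_2 \bar y_2 &= e_1 + z_2 y_2 x_1, &
    y_1^{-1} &= \bar y_1^{-1} x_2 + f_2 .
  \end{align}
  Together with $\bar x_1 \bar x_2 = x_1 x_2$ they give
  \begin{align*}
    \bar e_2 + \bar e_1 \bar x_2
      &= z_2 \bar y_2 - (\bar y_2 - \bar e_1) \bar x_2
       = e_1 + z_2 y_2 x_1 - y_2 x_1 x_2
       = e_1 + e_2 x_1, \\
    \bar f_1 \bar x_2 + \bar f_2
      &= z_1^{-1}(\bar y_1^{-1} \bar x_2 + z_1 \bar f_2) - \bar y_1^{-1} x_1 x_2
       = z_1^{-1} y_1^{-1} - (y_1^{-1} - f_2) x_1
       = f_1 + f_2 x_1,
  \end{align*}
  which proves the first and last relations in \eqref{eq:UL}. For the middle one
  let $S = \mat{\bar y_1^{-1}}{1}{1}{y_2}$. Using \eqref{eq:in} on the left and
  \eqref{eq:out} on the right,
  \[
    S \bar U_1 \bar L_2
    = \mat{\bar y_1^{-1}}{z_1}{1}{\bar y_2} \bar L_2
    = \mat{y_1^{-1}}{z_1}{z_2^{-1}}{\bar y_2}
    = \mat{y_1^{-1}}{1}{z_2^{-1}}{y_2} U_1
    = S L_2 U_1 .
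  \]
  Now $S$ is invertible if
  $y_2 - \bar y_1 = (\bar y_2 - z_1 \bar y_1) \bar x_1^{-1}$ is, and the
  eigenvalues $Y_2 - z_1 Y_1$ of $\bar y_2 - z_1 \bar y_1$ are nonzero because
  $w_\rt \ne 1$. Hence $\bar U_1 \bar L_2 = L_2 U_1$. The lower right entry of this
  equation is the formula for $\bar x_1$.
\end{proof}

\subsection{The holonomy Yang-Baxter equation}

Let $D$ and $D'$ be the two sides of the positive Reidemeister 3 move, with
strands numbered $1,2,3$ in their order at the top. In $D$ the pairs of strands
cross in the order $12, 13, 23$ and in $D'$ they cross in the order $23, 13, 12$.
Colors $(\chi_1,\chi_2,\chi_3)$ at the top propagate down both diagrams, and the
triple is \emph{$\mathrm{R3}$-admissible} if all six crossings are admissible.
Such triples form a Zariski open set $\Omega \subset (\CC^\times)^9$. A
log-coloring of a diagram assigns a module to each segment so that every crossing
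is log-colored. We write $\J(D)$ and $\J(D')$ for the composites of the three
braidings.

\begin{theorem}
  \label{thm:YB}
  For an $\mathrm{R3}$-admissible triple the colors at the bottoms of $D$ and $D'$
  agree. Choose log-colorings of $D$ and $D'$ that agree on the top and bottom
  segments. Let $\beta$ and $\beta''$ be the parameters of the top and bottom
  segments of strand $2$, and let $\beta'$ and $\tilde\beta'$ be those of its
  middle segments in $D$ and $D'$. Then
  $\delta = \beta + \beta'' - \beta' - \tilde\beta'$ is an integer and
  \[
    \J(D) = \omega^{-\mu_2 \delta} \J(D').
  \]
  In particular $\J(D) = \J(D')$ when $\beta + \beta'' = \beta' + \tilde\beta'$.
\end{theorem}

The last sentence is the Yang-Baxter equation of \cite[Section 4.4]{MR}, where a
factor of this form for $\delta \ne 0$ also appears. We prepare the proof with two
lemmas.

\begin{lemma}
  \label{lem:scalar}
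  The colors at the bottoms of $D$ and $D'$ agree. For log-colorings that agree at
  the top and bottom, $\J(D) = \Upsilon \J(D')$ with $\Upsilon$ a nonzero scalar.
\end{lemma}

\begin{proof}
  By continuity we may assume that $a \ne m$ for each bottom color of $D$. This is
  a dense condition because the braiding on colors is birational. Choose any
  log-colorings that agree at the top, and label tensor factors by strands. Up to
  the same permutation of factors, $\J(D)$ is $R_{23} R_{13} R_{12}$ and $\J(D')$
  is $R_{12} R_{13} R_{23}$. By \eqref{eq:UL}, conjugation by either product sends
  \[
    U_1 U_2 U_3,\ U_1 U_2 L_3,\ U_1 L_2 L_3,\ L_1 L_2 L_3
    \quad\text{to}\quad
    U_3 U_2 U_1,\ L_3 U_2 U_1,\ L_3 L_2 U_1,\ L_3 L_2 L_1
  \]
  respectively, since each crossing exchanges two adjacent matrices. So
  $G = \J(D') \J(D)^{-1}$ intertwines the entries of the four matrices on the
  right. It then intertwines the entries of the quotient of the first two,
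  \[
    L_3 U_3^{-1} = \mat{x_3}{-x_3 e_3 x_3^{-1}}{f_3}{*},
  \]
  hence those of $U_3$ and $L_3$. Cancelling these factors and repeating the
  argument shows that $G$ intertwines $x_k$ and $e_k$ for all $k$. By our
  assumption $z_k - x_k$ is invertible, so $G$ also intertwines
  $y_k = e_k (z_k - x_k)^{-1}$. Thus $G$ is an isomorphism of simple
  $\W^{\otimes 3}$-modules. Their colors agree, and if the modules are equal then
  $G$ is a scalar.
\end{proof}

Along a path in $\Omega$ every log-parameter can be continued. The linear
conditions on the log-parameters persist, because each of them holds automatically
modulo $\ZZ$. So the pairs of log-colorings in Theorem~\ref{thm:YB} form a
covering space $\widetilde\Omega$ of $\Omega$. The nine log-parameters at the top
are local coordinates on it, and $\Upsilon$ and $\delta$ are holomorphic functions.
For a quantity $Q$ attached to crossings, let $[Q]$ be its sum over the crossings
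of $D$ minus its sum over the crossings of $D'$.

For each segment of $D$ or $D'$ let $p$ be its parameter $\beta$ minus the sum of
the $\mu_k$ of the strands that precede it in the tensor product. At any crossing
these numbers differ from the $p_i$ of \eqref{eq:p} by a shift common to the four
segments. Since $\alpha_1 + \alpha_2 = \alpha_{1'} + \alpha_{2'}$, such a shift
does not change $\lambda_i$, $\pair{p}{\alpha}$, $\pair{dp}{\alpha}$ or
$\pair{p}{d\alpha}$. On the four segments of strand $2$ we have $p = \beta - \mu_1$,
$p'' = \beta'' - \mu_3$, $p' = \beta'$ and $\tilde p' = \tilde\beta' - \mu_1 - \mu_3$,
so
\begin{equation}
  \label{eq:delta}
  \delta = p + p'' - p' - \tilde p' .
\end{equation}

\begin{lemma}
  \label{lem:telescope}
  On $\widetilde\Omega$ we have $[\rho] = 0$, $[\Theta] = 2\mu_2\delta$, and
  \[
    [d \log\det \tau R]
    = 2\pi i N \bigl(\mu_2\, d\delta - \delta\, d\mu_2 - (N-1)\, d\delta\bigr).
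  \]
\end{lemma}

\begin{proof}
  Each internal segment is outgoing at one crossing and incoming at another. So
  the sums of $\pair{p}{\alpha}$, $\pair{dp}{\alpha}$ and $\pair{p}{d\alpha}$ over
  a diagram depend only on the top and bottom, and their brackets vanish.

  Next, $\rho = (\alpha_1 - \alpha_{2'}) - (\mu_1 + \mu_2)$. Each pair of strands
  crosses once in each diagram, so the second term has zero bracket. The first is
  the drop across the crossing of $2\alpha^{(1)} + \alpha^{(2)}$, where
  $\alpha^{(j)}$ is the parameter of the $j$th tensor factor. It telescopes too,
  so $[\rho] = 0$.

  Finally we add the $\lambda_i$ along each strand. Strand $1$ is segment $1$ at
  both of its crossings and strand $3$ is segment $2$ at both, so their sums
  telescope. Strand $2$ gives $(p - p') + (p'' - p')$ in $D$ and
  $(\tilde p' - p) + (\tilde p' - p'')$ in $D'$, and the difference is $2\delta$ by
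  \eqref{eq:delta}. The remaining claims now follow from
  $\Theta = \pair{p}{\alpha} + \mu_1\lambda_1 + \mu_2\lambda_2$ and
  Lemma~\ref{lem:det}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:YB}]
  Put $\Psi = \omega^{\mu_2\delta}\Upsilon$. We must show that $\delta \in \ZZ$ and
  $\Psi = 1$. Each braiding acts on two of three $N$-dimensional factors, so taking
  determinants in Lemma~\ref{lem:scalar} gives
  $N^3\, d\log\Upsilon = N\, [d\log\det\tau R]$. By Lemma~\ref{lem:telescope},
  \[
    d\log\Psi = \frac{2\pi i}{N}(2\mu_2 - N + 1)\, d\delta .
  \]
  The left side is closed, so $d\mu_2 \wedge d\delta = 0$. Therefore $\delta$, and
  with it $\Psi$, is constant along every path in $\widetilde\Omega$ on which
  $\mu_2$ is constant.

  Fix $m_1, m_2, m_3$ and consider the triple
  \[
    \chi_1 = (m_1, 1, m_1), \qquad \chi_2 = (m_2, m_1, m_2), \qquad
    \chi_3 = (m_3, m_1 m_2, m_3).
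  \]
  Its segments have $a = m$ and $e^{2\pi i p} = 1$. If the incoming segments of a
  crossing have these properties then $A = w_\rt = 1$, so the crossing is
  admissible and pinched and the outgoing segments have the same properties. Hence
  the triple lies in $\Omega$. The slice of $\Omega$ with the given $m_k$ is
  Zariski open in $(\CC^\times)^6$, so it is path-connected. By lifting a path in
  the slice we may assume that our point of $\widetilde\Omega$ lies over this
  triple.

  Now every $p$ is an integer, so $\delta \in \ZZ$ by \eqref{eq:delta}. At each
  level of either diagram consider the basis vector
  \[
    v_{-p^{(1)}} \otimes v_{1 - p^{(2)}} \otimes v_{2 - p^{(3)}},
  \]
  where $p^{(j)}$ belongs to the $j$th tensor factor. By
  Lemma~\ref{lem:pinched}(b), each braiding sends the vector above it to
  $\omega^{1 - \Theta/2 + (N-1)\rho}$ times the vector below it. The top and bottom
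  vectors are the same for $D$ and $D'$, so
  \[
    \Upsilon = \omega^{-[\Theta]/2 + (N-1)[\rho]} = \omega^{-\mu_2\delta}
  \]
  by Lemma~\ref{lem:telescope}.
\end{proof}

\section{Two computations with the \texorpdfstring{$R$}{R}-matrix}
\label{sec:comp}

Both computations concern a single crossing. From Section~\ref{sec:R} they use
only \eqref{eq:Rphi} and Theorem~\ref{thm:factor}.

\subsection{The derivative of the determinant}

\begin{lemma}
  \label{lem:det}
  On the manifold of log-colorings that are not pinched,
  \begin{equation}
    \label{eq:det}
    \frac{d\log\det\tau R}{\pi i N}
    = \pair{dp}{\alpha} - \pair{p}{d\alpha}
      + \sum_{k=1,2} (\mu_k\, d\lambda_k - \lambda_k\, d\mu_k)
      + (N-1)\, d(\rho - \lambda_1 - \lambda_2).
  \end{equation}
\end{lemma}

\begin{proof}
  Put $\eta_j = \zeta^0_j\, d\zeta^1_j - \zeta^1_j\, d\zeta^0_j$. By
  Lemmas~\ref{lem:product} and~\ref{lem:circulant}, the factors in
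  Theorem~\ref{thm:factor} contribute the following to the left side:
  \begin{align*}
    \Z_\rr \otimes \Z_\rl &: \quad
      \eta_\rr + \eta_\rl + (N-1)\, d(\zeta^0_\rr + \zeta^0_\rl), \\
    \Z_\rb &: \quad -\eta_\rb + (N-1)\, d\zeta^1_\rb, \\
    \Z_\rt &: \quad -\eta_\rt + (N-1)\, d\zeta^1_\rt - 2(N-1)\, d\sigma_\rt .
  \end{align*}
  Since $\zeta^0_\rr + \zeta^0_\rl = \zeta^0_\rt + \zeta^0_\rb$, the terms with a
  factor $N - 1$ add up to $N - 1$ times the differential of
  \[
    (\zeta^1_\rb - \zeta^1_\rt) + (\zeta^0_\rb - \zeta^0_\rt)
    = \rho - \lambda_1 - \lambda_2 .
  \]
  For the other terms apply \eqref{eq:bilinear} with $g = dp$, and apply it again
  with $g = p$ and with $\zeta^1, \nu, \alpha, \mu$ replaced by their
  differentials. This shows that
  $\eta_\rr + \eta_\rl - \eta_\rt - \eta_\rb = \pair{dp}{\nu} - \pair{p}{d\nu}$,
  and that this is the rest of \eqref{eq:det}.
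\end{proof}

The right side of \eqref{eq:det} is holomorphic at pinched crossings as well. The
next lemma shows that the formula remains valid there.

\subsection{Pinched crossings}

\begin{lemma}
  \label{lem:pinched}
  \leavevmode
  \begin{enumerate}
    \item[(a)] $R$ extends to a holomorphic family of invertible matrices on the
      manifold of all log-colorings.
    \item[(b)] At a pinched crossing, for any $k \in p_1 + \ZZ$,
      \[
        \tau R\,(v_{k - p_1} \otimes v_{k + 1 - p_2})
        = \omega^{1 - \Theta/2 + (N-1)\rho}\,
          v_{k - p_{2'}} \otimes v_{k + 1 - p_{1'}} .
      \]
  \end{enumerate}
\end{lemma}

\begin{proof}
  We work near a pinched log-coloring $c$. The four numbers $p_i(c)$ are congruent
  modulo $\ZZ$; fix $k$ in their class. The coefficients of $R$ are periodic in the
  indices, so we may choose the $n_i$ so that $k_i = n_i + p_i(c) - k$ lies in
  $\{0, \dots, N-1\}$. With $\varepsilon_j = \zeta^0_j - \zeta^0_j(c)$, the last
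  fraction in \eqref{eq:Rphi} is
  \begin{equation}
    \label{eq:fraction}
    \frac{\varphi(\varepsilon_\rr + k_{2'} - k_1)\,
          \varphi(\varepsilon_\rl + k_2 - k_{1'})}
         {\varphi(\varepsilon_\rt + k_2 - k_1 - 1)\,
          \varphi(\varepsilon_\rb + k_{2'} - k_{1'})} .
  \end{equation}
  By \eqref{eq:shapes} each $\varepsilon_j$ is $1 - w_\rt$ times a holomorphic
  function that does not vanish at $c$. By \eqref{eq:phirec}, $\varphi$ is
  holomorphic and nonzero at $0, \dots, N-1$ and has simple zeros at
  $-N, \dots, -1$. Hence \eqref{eq:Rphi} is a nonvanishing holomorphic function
  times $(1 - w_\rt)^r$, where, writing $\mathbf{1}$ for the indicator of a
  condition,
  \[
    r = 1 + \ind{k_{2'} < k_1} + \ind{k_2 < k_{1'}}
          - \ind{k_2 \le k_1} - \ind{k_{2'} < k_{1'}} .
  \]
  A negative $r$ would require $k_2 \le k_1 \le k_{2'} < k_{1'} \le k_2$, so $R$
  is holomorphic at $c$. A zero of $\det\tau R$ would give its logarithmic
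  derivative a pole, which \eqref{eq:det} excludes. This proves (a).

  For (b) take $k_1 = 0$ and $k_2 = 1$. Then
  $r = 1 + \ind{1 < k_{1'}} - \ind{k_{2'} < k_{1'}}$, which vanishes only for
  $k_{1'} = 1$, $k_{2'} = 0$. For these indices \eqref{eq:fraction} is asymptotic
  to $(1 - \omega^{\varepsilon_\rb})^{-1}$, hence to $N/(1 - w_\rb)$, and
  \eqref{eq:shapes} gives $(1 - w_\rt)/(1 - w_\rb) = e^{2\pi i\rho} = \omega^{N\rho}$.
  At $c$ we also have $\zeta^0_\rt + n_2 - n_1 = 1$ and
  $\pair{n}{\nu} = \nu_2 - \nu_{1'} - \pair{p}{\nu} = -\rho - \Theta$. So
  \eqref{eq:Rphi} tends to $\omega^{N\rho}\, \omega^{1 + \Theta/2 - \rho - \Theta}$.
\end{proof}

\appendix

\section{Quantum dilogarithms}
\label{sec:dilog}

\subsection{Definitions}

For $-1 < \operatorname{Re}\zeta < N$ and small $\epsilon > 0$ let
\[
  \varphi(\zeta) = \exp \int_{\mathbb{R} + i\epsilon}
    \frac{e^{(\zeta + 1)t}}{(e^{Nt} - 1)(e^t - 1)}\, \frac{dt}{t} .
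\]
After a rescaling of $t$ this is Faddeev's function $\Phi_{\sqrt N}$ at
$i(\zeta - \frac{N-1}{2})/\sqrt N$, which is the normalization of \cite{MR}. It
satisfies the functional equation \cite[Section 6]{FKV}
\begin{equation}
  \label{eq:phirec}
  \varphi(\zeta - 1) = (1 - \omega^\zeta)\, \varphi(\zeta),
\end{equation}
which continues it to a meromorphic function whose zeros and poles are integers.
For $\zeta^0, \zeta^1$ with $e^{2\pi i\zeta^1} = (1 - e^{2\pi i\zeta^0})^{-1}$ and
$n \in \ZZ$ define
\[
  \Lambda(n) = \Lambda(\zeta^0, \zeta^1 | n)
  = \omega^{-\zeta^0\zeta^1/2 - n\zeta^1}\, \varphi(\zeta^0 + n).
\]
Then
\begin{equation}
  \label{eq:Lrec}
  \Lambda(n - 1) = \omega^{\zeta^1}(1 - \omega^{\zeta^0 + n})\, \Lambda(n).
\end{equation}
The product of $N$ consecutive multipliers is
$e^{2\pi i\zeta^1}(1 - e^{2\pi i\zeta^0}) = 1$, so $\Lambda$ has period $N$.

\subsection{Two determinants}

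Put $\eta = \zeta^0\, d\zeta^1 - \zeta^1\, d\zeta^0$.

\begin{lemma}
  \label{lem:product}
  $\displaystyle d\log\prod_{n=0}^{N-1} \Lambda(n)
   = \pi i \bigl(\eta - (N-1)\, d\zeta^1\bigr)$.
\end{lemma}

\begin{proof}
  For $|\operatorname{Re}\zeta| < 1$, differentiating under the integral and
  summing a geometric series gives
  \[
    I(\zeta) := \sum_{n=0}^{N-1} \frac{\varphi'(\zeta + n)}{\varphi(\zeta + n)}
    = \int_{\mathbb{R} + i\epsilon} \frac{e^{\zeta t}}{4\sinh^2(t/2)}\, dt .
  \]
  Moving the contour up by $2\pi i$ multiplies the integral by $e^{2\pi i\zeta}$
  and crosses one pole, of residue $\zeta e^{2\pi i\zeta}$. Hence
  $(1 - e^{2\pi i\zeta}) I(\zeta) = 2\pi i\, \zeta e^{2\pi i\zeta}$, and this holds
  for all $\zeta$ by analytic continuation. In other words
  $I(\zeta^0)\, d\zeta^0 = 2\pi i\, \zeta^0\, d\zeta^1$. The powers of $\omega$ in
  the product contribute $-\pi i\, d\bigl(\zeta^0\zeta^1 + (N-1)\zeta^1\bigr)$, and
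  adding the two gives the claim.
\end{proof}

\begin{lemma}
  \label{lem:circulant}
  Let $C$ be the $N \times N$ matrix with entries $C_{kn} = \Lambda(k - n)$, and
  let $\sigma = \zeta^0 + \zeta^1$. Then $C$ is invertible, with
  \[
    d\log\det C = \pi i \bigl(\eta + (N-1)\, d\zeta^0\bigr), \qquad
    (C^{-1})_{nk} = \frac{\omega^{k - n - (N-1)\sigma}}{N\, \Lambda(k - n - 1)} .
  \]
\end{lemma}

\begin{proof}
  For $0 \le n < N$, iterating \eqref{eq:Lrec} gives
  \[
    \Lambda(k - n) = \Lambda(k)\, P_n(\omega^k), \qquad
    P_n(X) = \omega^{n\zeta^1} \prod_{j=0}^{n-1} (1 - \omega^{\zeta^0 - j} X).
  \]
  The polynomial $P_n$ has degree $n$ and leading coefficient
  $(-1)^n \omega^{n\sigma - n(n-1)/2}$. Column operations therefore reduce
  $\bigl(P_n(\omega^k)\bigr)$ to the constant Vandermonde matrix $(\omega^{kn})$,
  and $\det C$ is a nonzero constant times
  $\omega^{\sigma N(N-1)/2} \prod_k \Lambda(k)$. The first formula follows from
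  Lemma~\ref{lem:product}.

  Summing $\omega^{k+1} P_n(\omega^k)$ over $k$ picks out $N\omega$ times the
  coefficient of $X^{N-1}$ in $P_n$. So
  $\sum_k \omega^{k+1} \Lambda(k - n)/\Lambda(k)$ equals $N\omega^{(N-1)\sigma}$
  for $n \equiv -1 \pmod N$ and vanishes otherwise. After a shift of $k$ this is
  the second formula.
\end{proof}

\end{document}
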